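\documentclass[aps,prb,twocolumn]{revtex4}
\usepackage{amsmath,bm}
\newcommand{\eps}{\bm{\epsilon}}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title{Exact and self-calibrating site selectivity of the ARPES matrix
element in correlated CuO$_2$ planes and bilayers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that photoemission from a CuO$_2$ plane, or from a bilayer such
as that of Bi$_2$Sr$_2$CaCu$_2$O$_8$ (Bi2212), can be made exactly site
selective, and that the polarization which does this can be read from
the spectra without computing any final state. The results hold in the
sudden approximation for the three-band model with arbitrary
interactions among the Cu electrons, at any photon energy, doping and
temperature. Apart from a degenerate case which we characterize, one
polarization leaves only O emission and another leaves only Cu
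emission. When the photoelectron state is held fixed, the polarization
at which the total intensity vanishes is a polynomial in the initial
state energy, and its leading coefficient is the polarization that
removes Cu. Five energies determine it for a plane and nine for a
bilayer. The opposite selection generically follows once the O levels
are known. We bound the calibration error caused by residual intensity
and by interactions on the O sites. The Cu/O ratio at a given momentum
and energy is independent of the Hubbard $U$. However, $U$ and the bare
Cu level obey closed equations in the moments of the occupied Cu
spectrum, so that the upper Hubbard band need not be observed.
\end{abstract}

\maketitle

\section{Introduction}

An angle-resolved photoemission (ARPES) spectrum of a cuprate is formed
by the interference of waves emitted from Cu and from O sites, with
amplitudes that depend strongly on the light and on the final
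state.\cite{bansil99,lindroos02} Sahrakorpi, Lindroos and
Bansil\cite{sahra03} found in band theory that the O sites dominate the
emission from the Fermi surface of Bi2212 for $h\nu=5$--25 eV, while Cu
and O contribute about equally near 40 eV. They proposed using this
selectivity to measure the Cu/O character of the states and hence the
Hubbard $U$. Eroles et al.\cite{eroles} obtained Cu and O intensities
from a strong-coupling model. Dahnken and Eder\cite{dahnken} combined
such models with atomic final states, and traced the dominance of O to
the angular pattern of the Cu emission rather than to its radial matrix
elements. Polarization has since become a tool for reconstructing Bloch
states.\cite{schuler,moser,huang} Closest to our purpose,
Lange\cite{lange} has shown that polarizations can be designed to
project a two-band Bloch state along a chosen axis in orbital space,
given dipole matrix elements from a multiple scattering calculation.
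Berthod\cite{berthod} has stressed that, with interactions, the
intensity also contains off-diagonal spectral functions.

The selectivity of Ref.~\onlinecite{sahra03} is approximate, favors
only O, is confined to a window of photon energies, and is obtained for
independent electrons. Like the scheme of Ref.~\onlinecite{lange}, it
also depends on a computed final state. In this article we remove these
restrictions within the three-band model with interactions on Cu. Either
site can be extinguished exactly, for a plane and for a bilayer. Our
main result is that the required polarizations are fixed by the measured
intensities, even though the final state and the Cu self-energy are both
unknown. We also obtain exact equations for $U$ which involve only
occupied states. To our knowledge this calibration and these equations
have not been given before. All results are analytic.

Section II defines the model and the measured tensor. Subsection IIIA
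reduces this tensor to the Cu spectral function, and Subsection IIIB
constructs the site selective polarizations. Subsections IIIC and IIID
show how they follow from the data, and Subsection IIIE bounds the
error. The determination of $U$ is taken up in Subsection IIIF. Section
IV summarizes the results and their limits.

\section{Overview of Formalism}

We consider $N=1$ or $2$ CuO$_2$ planes. At each ${\bf k}_\parallel$
there are $N$ Cu orbitals $d_a$ and $m$ O orbitals $p_j$, with $m=2N$
in the three-band model.\cite{emery} Choosing the $p_j$ to diagonalize
the O--O hopping, and measuring energies from the chemical potential, we
have
\begin{equation}
H=\sum_{{\bf k}_\parallel\sigma}\Big[\sum_j e_jp_j^\dagger p_j
+\sum_{ja}\big(V_{ja}p_j^\dagger d_a+{\rm h.c.}\big)\Big]+H_{\rm Cu}.
\label{H}
\end{equation}
Momentum and spin labels are omitted where possible. All that we require
of $H_{\rm Cu}$ is that it commute with the $p_j$. It may contain a
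Hubbard term of any strength, Cu--Cu hopping and exchange, and disorder
or phonons acting on Cu. Interactions involving O enter at the Hartree
level, through the $e_j$. This form is in common use in many-body work
on the cuprates,\cite{vadnais} and it is relaxed in Subsection IIIE.
Further uncorrelated orbitals may be counted among the $p_j$, in which
case ``O'' stands for all of them.

We use the dipole and sudden approximations, without spin-orbit
coupling. The photoelectron state $|f\rangle$ is arbitrary, and may
include multiple scattering, the surface barrier and damping. We hold it
fixed by keeping the kinetic energy and the emission direction constant,
and scan the initial state energy $\omega$ by varying $h\nu$. In this
constant final state mode the vectors
\begin{equation}
{\bf C}_a=\langle f|-i\hbar\nabla|d_a\rangle,\qquad
{\bf O}_j=\langle f|-i\hbar\nabla|p_j\rangle
\end{equation}
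do not depend on $\omega$. They are the orbital counterparts of the site
resolved matrix elements of Ref.~\onlinecite{sahra03}, and we treat them
as unknown complex vectors. The electron is removed by the operator
$\eps\cdot{\bf F}$, where
\begin{equation}
{\bf F}=\sum_a{\bf C}_ad_a+\sum_j{\bf O}_jp_j
\end{equation}
and $\eps$ is the complex polarization of the field at the planes. Dot
products carry no complex conjugation. The intensity
is\cite{dahnken,berthod}
\begin{align}
I(\eps,\omega)&=\sum_{\sigma in}\rho_i\,
|\langle n|\eps\cdot{\bf F}|i\rangle|^2\,\delta(\omega-E_i+E_n)
\nonumber\\
&\equiv\eps^T\,T(\omega)\,\eps^*,
\label{I}
\end{align}
where $|i\rangle$ and $|n\rangle$ are eigenstates of $H$ and the
$\rho_i$ describe any stationary state. By a spectrum at $\omega$ we
mean its density or, for a discrete spectrum, the weight of the line.

The Hermitian tensor $T$ is measurable.\cite{schumann} Four
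polarizations of one beam give its $2\times2$ transverse block, and
three noncoplanar beams give the whole tensor. Once $T$ is known, so is
the intensity for every $\eps$. We will need $N+1$ components of $\eps$.
For a single plane we therefore project all vectors on a fixed pair of
polarizations, while for a bilayer we keep three
components.\footnote{If refraction changes appreciably over the scan,
the fixed pair should be extracted from the full tensor.} We call $\eps$
\emph{dark} at $\omega$ if $I(\eps,\omega)=0$.

\section{Results}

\subsection{Polarization dependence of the correlated spectrum}

Let $C$ be the matrix with columns ${\bf C}_a$, and let $V_j$ be the row
$(V_{j1},\dots,V_{jN})$. For $\omega\ne e_j$ the measured tensor has the
exact form
\begin{equation}
T(\omega)=W(\omega)\,A(\omega)\,W(\omega)^\dagger ,
\label{T}
\end{equation}
where
\begin{equation}
W(\omega)=C+{\cal O}(\omega),\qquad
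{\cal O}(\omega)=\sum_j\frac{{\bf O}_jV_j}{\omega-e_j},
\label{W}
\end{equation}
and $A$ is the $N\times N$ Cu removal spectrum,
\begin{equation}
A_{ab}=\sum_{\sigma in}\rho_i\langle n|d_a|i\rangle
\langle n|d_b|i\rangle^*\,\delta(\omega-E_i+E_n).
\end{equation}
To see this, take the matrix element of
$[p_j,H]=e_jp_j+\sum_aV_{ja}d_a$ between $\langle n|$ and $|i\rangle$.
With $\omega=E_i-E_n$,
\begin{equation}
(\omega-e_j)\langle n|p_j|i\rangle=\sum_aV_{ja}\langle n|d_a|i\rangle .
\label{eom}
\end{equation}
Inserting this in Eq.~\ref{I} gives Eq.~\ref{T}.

Equation~\ref{eom} is the standard relation between the conduction and
impurity electrons of the Anderson model, and $W$ is an interference
amplitude of the Fano type.\cite{fano,hewson} Its importance here is
that all of $H_{\rm Cu}$ is confined to $A$, whereas $W$ is a rational
function of $\omega$ whose value at infinity is $C$. Note also that $T$
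has rank at most $N$. This can be checked on the data before any further
analysis.

\subsection{Emission from Cu or O sites alone}

The matrices $C$ and ${\cal O}(\omega)$ each have $N$ columns in a space
of dimension $N+1$. There are therefore nonzero polarizations with
\begin{equation}
\eps_{\rm O}^TC=0,\qquad \eps_{\rm Cu}^T(\omega)\,{\cal O}(\omega)=0 .
\label{sel}
\end{equation}
The subscript names the site that remains visible. For a bilayer with
independent columns, $\eps_{\rm O}={\bf C}_1\times{\bf C}_2$, and
$\eps_{\rm Cu}$ is the cross product of the columns of ${\cal O}$. The
intensities are
\begin{equation}
\eps_{\rm O}^T{\cal O}A{\cal O}^\dagger\eps_{\rm O}^*
\qquad{\rm and}\qquad
\eps_{\rm Cu}^TCAC^\dagger\eps_{\rm Cu}^* .
\label{pure}
\end{equation}
Neither contains a contribution from the other site or a Cu--O
interference term. In a bilayer the selection applies to the bonding and
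antibonding sheets at once. For one plane, this use of known dipole
vectors is the same linear algebra as in Refs.~\onlinecite{moser}
and~\onlinecite{lange}. With three planes the ${\bf C}_a$ in general
span all three directions, and no $\eps_{\rm O}$ exists.

We must also know when the remaining signal is nonzero. Suppose that $C$
has rank $N$, so that $\eps_{\rm O}$ is unique up to a factor, and
consider energies at which $A$ is nonsingular. \emph{Either
$\eps_{\rm O}$ is dark at every energy, or both intensities in
Eq.~\ref{pure} are positive at all but at most $m-1$ energies.} Indeed,
put
\begin{equation}
Q(\omega)=\prod_j(\omega-e_j).
\end{equation}
The row $Q\,\eps_{\rm O}^T{\cal O}$ is a polynomial of degree at most
$m-1$. If it vanishes identically, we have the first alternative.
Otherwise it has at most $m-1$ zeros. Away from them the O signal is
positive. Moreover $\eps_{\rm Cu}$ cannot then be a multiple of
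$\eps_{\rm O}$, so that $\eps_{\rm Cu}^TC\ne0$ and the Cu signal is
positive as well.

An example shows that Cu can be selected even in the regime of
Ref.~\onlinecite{sahra03}. Take a single plane with atomic final
states,\cite{dahnken} and let $\hat{\bf n}=(n_x,n_y,n_z)$ be the
emission direction. If the angular part of an orbital is the harmonic
polynomial $Y$ of degree $l$, splitting $\hat{\bf n}Y$ into its $l\pm1$
parts gives the dipole vector
\begin{equation}
r_{l+1}\Big(\hat{\bf n}Y-\frac{\nabla Y}{2l+1}\Big)
+r_{l-1}\frac{\nabla Y}{2l+1},
\end{equation}
with complex radial amplitudes $r_{l\pm1}$. When O emits only through
$p\to d$, its two vectors are proportional to
$3n_x\hat{\bf n}-\hat{\bf x}$ and $3n_y\hat{\bf n}-\hat{\bf y}$. Their
cross product is the linear polarization
\begin{equation}
\eps_{\rm Cu}=3n_z\hat{\bf n}-2\hat{\bf z},
\end{equation}
which removes O at every $\omega$. For the Cu orbital,
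$Y=n_x^2-n_y^2$, and
\begin{equation}
\eps_{\rm Cu}\cdot{\bf C}=\tfrac15\,n_z(n_x^2-n_y^2)(6r_p-r_f).
\end{equation}
This is in general nonzero, although it is weak if both Cu channels are
weak.

The zero at $n_x=\pm n_y$ is not special to the example. For emission in
a diagonal mirror plane, $|f\rangle$ is even, while the Cu orbital and
the O combination coupled to it are odd. Both $C$ and ${\cal O}$ are
then normal to the mirror plane, and no polarization separates them.
This obstruction does not apply when a nodal state is observed at
${\bf k}_\parallel+{\bf G}$, with a reciprocal lattice vector that takes
the emission out of the mirror plane.

\subsection{Why is no matrix element calculation needed?}

Equation~\ref{sel} appears to require $C$, which experiment does not
give directly, since a measured zero of the intensity generally results
from a cancellation between Cu and O. Our main result is that these
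zeros nevertheless determine $\eps_{\rm O}$.

\emph{Choose any $2m+1$ distinct energies $\omega_r$, different from the
$e_j$, at which $A$ is nonsingular. Consider the linear equations}
\begin{equation}
{\bf R}(\omega_r)^T\,T(\omega_r)=0,\qquad r=1,\dots,2m+1,
\label{cal}
\end{equation}
\emph{for the coefficients of a vector polynomial}
\begin{equation}
{\bf R}(\omega)={\bf R}_0+{\bf R}_1\omega+\dots+{\bf R}_m\omega^m .
\end{equation}
\emph{They have a nonzero solution. The highest nonzero coefficient of
every such solution is a polarization at which the Cu amplitude vanishes
exactly, at all $\omega$.}

The input is thus five energies for a plane and nine for a bilayer. No
value of $e_j$, $V_{ja}$ or $U$ is used, and the bilayer need not be
mirror symmetric. The spectra at different energies need not even be
normalized to one another. The condition on $A$ is guaranteed whenever
the measured $T(\omega_r)$ has rank $N$.

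We first prove the statement about the highest coefficient. By
Eq.~\ref{T}, a solution obeys ${\bf R}^TWAW^\dagger{\bf R}^*=0$ at each
$\omega_r$. Since $A$ is positive definite there, ${\bf R}^TW=0$ at each
$\omega_r$. The row $Q\,{\bf R}^TW$ is a polynomial of degree at most
$2m$ with $2m+1$ zeros, and hence
\begin{equation}
{\bf R}(\omega)^TW(\omega)\equiv0 .
\label{null}
\end{equation}
Let $s$ be the degree of ${\bf R}$. Dividing by $\omega^s$ and letting
$\omega\to\infty$ gives ${\bf R}_s^TC=0$, as claimed.

To show that a solution exists, define ${\bf D}(\omega)$ by requiring,
for every vector ${\bf z}$,
\begin{equation}
{\bf z}\cdot{\bf D}(\omega)=
\det\begin{pmatrix}{\bf z}&C&O\\0&-V&\omega-e\end{pmatrix}
=Q\,\det({\bf z},W).
\label{D}
\end{equation}
Here $O$ has columns ${\bf O}_j$, $e={\rm diag}(e_j)$, and the second
equality is the Schur complement formula. Only $m$ entries of the block
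matrix contain $\omega$, so ${\bf D}$ is a polynomial of degree at most
$m$. Taking ${\bf z}$ to be a column of $W$ gives ${\bf D}^TW=0$. Thus
${\bf D}$ solves Eq.~\ref{cal}, and it is nonzero if $W$ has rank $N$ at
some energy. If the maximal rank of $W$ is $N'<N$, apply the same
construction to $N'$ independent columns and to $N'+1$ rows containing a
nonzero $N'\times N'$ minor, and set the other components to zero. The
resulting polynomial is nonzero and annihilates those columns, and
therefore all of $W$. This completes the proof. Polynomial null vectors
of this kind are familiar in linear system theory.\cite{forney}

The origin of the effect is easily stated. Far from the O levels, an
electron can be removed from O only with an amplitude of order
$V/\omega$ relative to Cu. The dark polarization therefore tends to the
one that removes Cu. Because it is a polynomial of known degree, its
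limit is fixed by finitely many energies within the occupied spectrum.

For a single plane, the dark polarizations at $2m$ energies would in
general not suffice. Suppose that ${\bf D}$ has degree $m$ and no
complex zero. With $2m$ equations for $2m+2$ unknowns, there is a
solution ${\bf R}$ that is not a multiple of ${\bf D}$. The polynomial
$\det({\bf R},{\bf D})$ is then nonzero and has $2m$ zeros, so that
${\bf R}_m$ is not parallel to the leading coefficient of ${\bf D}$. For
distinct $e_j$ and nonzero $V_j$, partial fractions show that
${\bf D}+\lambda{\bf R}$ arises from another choice of $C$ and
${\bf O}_j$. For small $\lambda$ this choice has the same dark
polarizations at the $2m$ energies, but a different $\eps_{\rm O}$.

\subsection{Calibration of the Cu spectrum}

To select Cu we need $W$ itself. Assume that $T(\omega_r)$ has rank $N$
and that the solution of Eq.~\ref{cal} is unique up to a factor. For a
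bilayer, assume also that $H$ and the state are symmetric under exchange
of the planes, and that the even and odd Cu spectra $A_\pm$ are not
proportional after division by the factors $Q_\pm^2$ defined below. The
final state need not be symmetric. \emph{The data and the levels $e_j$
then determine $\eps_{\rm Cu}(\omega)$ exactly. They also determine the
Cu spectrum of each sheet, up to a factor independent of $\omega$.}

By Eq.~\ref{null}, every solution of Eq.~\ref{cal} is parallel to
${\bf D}$. The solutions are thus the polynomial multiples, of degree at
most $m$, of ${\bf D}$ with the common factors of its components
removed. Uniqueness therefore means that ${\bf D}$ has degree $m$ and no
complex zero, and that the solution found is ${\bf D}$ up to a constant.

For one plane, the two components of ${\bf D}$ are those of
${\bf P}=QW$, interchanged and with one sign reversed. So ${\bf P}$ is
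known up to a constant. Its leading coefficient is $C$, and
\begin{equation}
{\cal O}(\omega)={\bf P}(\omega)/Q(\omega)-C .
\label{split}
\end{equation}
Equations~\ref{sel} and~\ref{T} now give $\eps_{\rm Cu}$ and $A$.

For the bilayer, $A$ is diagonal in the even and odd orbitals $d_\pm$,
each of which couples to two O levels of its own. Let $Q_\pm$ be the
corresponding quadratic factors of $Q$, let $W_\pm$ be the columns of
$W$, and put ${\bf P}_\pm=Q_\pm W_\pm$ and $a_\pm=A_\pm/Q_\pm^2$. Then
\begin{equation}
T=a_+{\bf P}_+{\bf P}_+^\dagger+a_-{\bf P}_-{\bf P}_-^\dagger,\qquad
{\bf D}={\bf P}_+\times{\bf P}_- .
\end{equation}
Any vector polynomial ${\bf B}$ of degree at most two with
${\bf D}\cdot{\bf B}\equiv0$ can be written as
$\alpha{\bf P}_++\beta{\bf P}_-$ with rational $\alpha$ and $\beta$. Now
${\bf B}\times{\bf P}_-=\alpha{\bf D}$. Since ${\bf D}$ has no zero,
$\alpha$ has no pole, and since ${\bf D}$ has degree four, $\alpha$ is
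constant. The same holds for $\beta$. Solving
${\bf D}\cdot{\bf B}\equiv0$ thus yields a basis
$B=({\bf P}_+,{\bf P}_-)G^{-1}$, where $G$ is an unknown constant
$2\times2$ matrix.

Because $B$ has rank two, the relation $T=BSB^\dagger$ determines
$S(\omega)=G\,{\rm diag}(a_+,a_-)\,G^\dagger$. For two energies,
\begin{equation}
S(\omega)S(\omega')^{-1}=
G\,{\rm diag}\Big(\frac{a_+(\omega)}{a_+(\omega')},
\frac{a_-(\omega)}{a_-(\omega')}\Big)G^{-1}.
\end{equation}
By assumption the energies can be chosen so that the eigenvalues differ.
The eigenvectors are then the columns of $G$, as in the standard method
of simultaneous diagonalization.\cite{leurgans} This gives
${\bf P}_\pm$ and $a_\pm$ up to constant factors. The two sheets are
labeled by the order of the bilayer split peaks, and Eq.~\ref{split} is
applied to each.

The uniqueness assumption is tested by the calculation itself. When the
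levels within each sheet are distinct and coupled, the ${\bf P}_\pm$ can
be any quadratic polynomials, and uniqueness fails only on an algebraic
subset of the dipole vectors. This subset is proper, since
${\bf P}_+=(1,\omega^2,0)$ and ${\bf P}_-=(0,1,\omega^2)$ give
${\bf D}=(\omega^4,-\omega^2,1)$. If the two planes have proportional
dipole vectors and the sheets have the same $e_j$ and $V_j$, then $T$
has rank one and the single plane procedure applies instead. The levels
$e_j$ are themselves accessible to ARPES, through the O bands that
decouple from Cu on symmetry lines.\cite{pothuizen}

\subsection{Effect of residual intensity and of interactions on O}

Let $H$ now contain arbitrary further interactions, so that
\begin{equation}
[p_j,H]=e_jp_j+\sum_aV_{ja}d_a+\chi_j .
\end{equation}
For a Hubbard term on O, $\chi_j$ is the Fourier transform of
$U_p(n_{\bar\sigma}-\langle n_{\bar\sigma}\rangle)p_\sigma$, where
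$\bar\sigma$ is the opposite spin. The polarization $\eps_{\rm O}$ still
removes Cu exactly, because its definition does not involve $H$. Only
its calibration is affected.

Take any trial polynomial ${\bf R}$ of degree $m$, and let
$I_r=I({\bf R}(\omega_r),\omega_r)$ be the intensity that it leaves. Let
$J_r$ be the spectrum of Eq.~\ref{I} at $\omega_r$, with
$\eps\cdot{\bf F}$ replaced by
$\sum_j{\bf R}(\omega_r)\cdot{\bf O}_j\,\chi_j/(\omega_r-e_j)$. Let
$\alpha_r>0$ be the smallest eigenvalue of $A(\omega_r)$. The Cu
amplitude that survives at the polarization ${\bf R}_m$ obeys
\begin{equation}
\|{\bf R}_m^TC\|\le\sum_r|\lambda_r|\,
\frac{\sqrt{I_r}+\sqrt{J_r}}{\sqrt{\alpha_r}},
\label{bound}
\end{equation}
where $\lambda_r=Q(\omega_r)/\prod_{s\ne r}(\omega_r-\omega_s)$.

For the proof, note that ${\bf R}_m^TC$ is the coefficient of
$\omega^{2m}$ in $Q\,{\bf R}^TW$. Lagrange interpolation gives
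\begin{equation}
{\bf R}_m^TC=\sum_r\lambda_r\,{\bf R}(\omega_r)^TW(\omega_r).
\label{lag}
\end{equation}
Equation~\ref{eom} acquires the term $\langle n|\chi_j|i\rangle$, so the
amplitude of ${\bf R}\cdot{\bf F}$ is that of the Cu operator
$\sum_a({\bf R}^TW)_ad_a$ plus that of the operator defining $J_r$. The
square root of a spectrum is a seminorm on amplitudes. The triangle
inequality then yields
$\sqrt{\alpha_r}\,\|{\bf R}^TW\|\le\sqrt{I_r}+\sqrt{J_r}$ at $\omega_r$,
and Eq.~\ref{bound} follows.

The calibration is thus continuous in the residual intensity and in the
O interactions. Its practical cost is contained in the $\lambda_r$,
which grow as the inverse $2m$-th power of the width of the energy
window. The window should be comparable to the distance from the O
levels. A narrow window at the Fermi energy would demand very high
accuracy.

\subsection{What do site resolved spectra say about $U$?}

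We return to Eq.~\ref{H} for a single plane, with
$H_{\rm Cu}=\sum[\epsilon_d(n_\uparrow+n_\downarrow)
+Un_\uparrow n_\downarrow]$ summed over the Cu sites, and $U>0$.
Equation~\ref{eom} shows that the ratio of O to Cu spectral weight is
\begin{equation}
\sum_j\frac{|V_j|^2}{(\omega-e_j)^2}
\end{equation}
for every $U$. The Cu/O character of the band, which
Ref.~\onlinecite{sahra03} suggested as a probe of $U$ through the
Zhang-Rice mechanism,\cite{zhang} therefore carries no information on
$U$ beyond the position of the band relative to the O levels. The Cu
spectrum itself does determine $U$, as we now show.

Define
\begin{equation}
\Delta({\bf k}_\parallel,\omega)=\sum_j\frac{|V_j|^2}{\omega-e_j},
\qquad x=\omega-\Delta .
\end{equation}
Let $\av{\cdots}$ be the normalized average over ${\bf k}_\parallel$ and
$\omega$, weighted by the removal spectrum $A$. We assume that the
double occupancy is nonzero and that no discrete line lies exactly at a
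coupled level $e_j$. Then, at any filling and temperature,
\begin{equation}
U=\frac{\av{(x-\epsilon_d)^2}}{\av{x-\epsilon_d}} .
\label{U1}
\end{equation}
The bare level $\epsilon_d$ need not be supplied. Put $y=x-\av{x}$,
$v=\av{y^2}$, $h_0=\av{\Delta}$, $h_1=\av{\Delta y}$ and
$w=\av{\omega(y^2-v)}$. Then
\begin{equation}
\epsilon_d=\av{x}-t,\qquad U=t+v/t,
\label{U2}
\end{equation}
where $t$ is a positive root of
\begin{equation}
\frac{v(v+2h_1)}{t}-vt+h_0(v+t^2)=w .
\label{cubic}
\end{equation}
For $v>0$ there are at most three roots. If in addition $h_0\le0$ and
$v+2h_1\ge0$, which can be checked on the data, the left side decreases
strictly and the positive root is unique.

To derive these relations, write on one Cu site
$\eta_\sigma=n_{\bar\sigma}d_\sigma$ and
$\xi_\sigma=d_\sigma-\eta_\sigma$. Let $\psi_\sigma$ be the combination
of O operators to which $d_\sigma$ hops. Then
\begin{align}
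[d_\sigma,H]&=\epsilon_dd_\sigma+U\eta_\sigma+\psi_\sigma,\label{dH}\\
[\eta_\sigma,H]&=(\epsilon_d+U)\eta_\sigma+n_{\bar\sigma}\psi_\sigma
\nonumber\\
&\quad+(d_{\bar\sigma}^\dagger\psi_{\bar\sigma}
-\psi_{\bar\sigma}^\dagger d_{\bar\sigma})d_\sigma .
\end{align}
Multiply by $\xi_\sigma^\dagger=d_\sigma^\dagger(1-n_{\bar\sigma})$ and
use $(1-n)n=0$, $(1-n)d^\dagger=0$ and $(1-n)d=d$. This gives the
operator identities
\begin{equation}
\xi_\sigma^\dagger\eta_\sigma=0,\qquad
\xi_\sigma^\dagger[\eta_\sigma,H]
=-\psi_{\bar\sigma}^\dagger\eta_{\bar\sigma}.
\label{ops}
\end{equation}
By Eqs.~\ref{eom} and~\ref{dH}, the amplitudes
$\langle n|\cdots|i\rangle$ of $\psi$, $U\eta$ and $U\xi$ in momentum
space equal that of $d$ multiplied by $\Delta$, $x-\epsilon_d$ and
$\epsilon_d+U-x$, respectively. A commutator with $H$ supplies a factor
$\omega$. Take the expectation value of Eq.~\ref{ops}, sum over sites
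and spins, and insert the states $|n\rangle$. The result is
\begin{align}
\av{(x-\epsilon_d)(x-\epsilon_d-U)}&=0,\label{s1}\\
\av{\omega(x-\epsilon_d)(x-\epsilon_d-U)}&=U\av{\Delta(x-\epsilon_d)}.
\label{s2}
\end{align}
In the same way, $t=\av{x-\epsilon_d}$ equals
$U\sum\langle\eta^\dagger\eta\rangle/\sum\langle d^\dagger d\rangle$,
which is positive. Equation~\ref{s1} is then equivalent to Eq.~\ref{U1}
and to Eq.~\ref{U2}. Finally, substitute
\begin{equation}
(x-\epsilon_d)(x-\epsilon_d-U)=y^2-v+(t-v/t)y
\end{equation}
and $\av{\omega y}=v+h_1$ in Eq.~\ref{s2} to obtain Eq.~\ref{cubic}.

The formula for $t$ is the Galitskii-Migdal relation,\cite{galitskii}
and moments of occupied spectra have been studied
before.\cite{kornilovitch,turkowski} The point of Eq.~\ref{ops} is that
the unknown correlation functions in those moments cancel. The averages
run over the whole occupied spectrum, including the $d^8$ satellite.

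As a check, take two electrons on one Cu and one O orbital, with
$\epsilon_d=-3$, $U=6$, $e=0$ and $V=1$. The ground state has removal
lines at $\omega=(-5\pm\sqrt{13})/2$, with relative weights
$1/2\mp1/(10\sqrt{13})$. These give $\av{x}=-9/5$, $v=144/25$,
$h_0=-4/5$, $h_1=-36/25$ and $w=144/125$. The unique positive root is
$t=6/5$, and Eq.~\ref{U2} returns $\epsilon_d=-3$ and $U=6$.

The averages require a common normalization of the spectra at different
${\bf k}_\parallel$, which Subsection IIID does not supply. In the
ground state, with $e_j<0$, it can be fixed within a known error. Take
the $V_j$ real and consider $q=(V_2p_1-V_1p_2)/|V|$, where
$|V|^2=V_1^2+V_2^2$. By Eq.~\ref{eom} its amplitude is that of $d$
multiplied by
\begin{equation}
\varphi(\omega)=\frac{V_1V_2(e_1-e_2)}{|V|\,Q(\omega)} .
\end{equation}
The same relation holds for electron addition, where $\omega\ge0$ and
$\varphi(\omega)^2\le\kappa\equiv\varphi(0)^2$. For each spin, the
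addition weight of $q$ is thus at most $\kappa$, and its total weight is
one. Off the symmetry lines, where $\varphi\ne0$, it follows that
\begin{equation}
2(1-\kappa)\le\int\varphi^2A\,d\omega\le2 .
\end{equation}
With nearest neighbor hoppings $t_{pd}$ and $t_{pp}$, an O site energy
$\epsilon_p$, $X=\sin^2(k_x/2)$ and $Z=\sin^2(k_y/2)$,
\begin{equation}
\kappa=\frac{64\,t_{pd}^2t_{pp}^2\,XZ(X-Z)^2}
{(X+Z)(\epsilon_p^2-16t_{pp}^2XZ)^2}.
\end{equation}
Since $XZ(X-Z)^2/(X+Z)\le4/27$, the illustrative values $t_{pd}=1.3$ eV,
$t_{pp}=0.65$ eV and $\epsilon_p=-4$ eV give $\kappa<0.08$ throughout
the zone.

\section{Summary and Conclusions}

We have shown that the site selectivity of ARPES in the cuprates, found
in Ref.~\onlinecite{sahra03} as a preference for O at low photon
energies, can be made exact for either site by the choice of
polarization. Within the three-band model with interactions on Cu, this
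holds for any final state outside a stated degenerate case, for any
interaction strength, and for both sheets of a bilayer together. The
polarization that removes Cu is the leading coefficient of the measured
dark polarization, so that neither a matrix element nor a self-energy
has to be computed. With the O levels, the same data generically give
the polarization that removes O and the Cu spectrum of each sheet.

These are exact statements about a model, and we have not tested them
against measured spectra or one-step simulations. The calibration must
be repeated for each final state. It needs an energy window which in
Bi2212 also contains other valence bands, and these raise $m$ or, if
they are correlated, $N$. Emission from deeper bilayers may likewise
raise the rank of $T$. Where the rank of $T$ exceeds $N$, or
Eq.~\ref{cal} has no solution when further energies are added, the data
show directly that the model is insufficient.

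A natural application is the doping dependence of $U$. The Cu/O ratio
gives no independent access to it, but Eqs.~\ref{U2} and~\ref{cubic}
express both $U$ and $\epsilon_d$ through the occupied Cu spectrum and
the one-electron parameters $e_j$ and $V_j$. Applied to a series of
dopings, they would test whether a single $U$ describes the plane.

\end{document}
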